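\documentclass[11pt, reqno]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[numbers, sort&compress]{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\avg}[1]{\langle #1 \rangle}
\newcommand{\bigavg}[1]{\biggl\langle #1 \biggr\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\rpc}{\mathrm{RPC}}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}
\title{The Parisi solution in a short-range Ising model with weak disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is an old question whether a system with purely local interactions can reproduce the low temperature phase of the Sherrington--Kirkpatrick (SK) model. Chatterjee showed that the Ising model in a weak random field has some features of this phase, but has only two pure states and violates the Ghirlanda--Guerra identities. This article exhibits a short-range model whose overlaps follow the whole Parisi solution. The model is a nearest-neighbor Ising ferromagnet on a cube in $\Z^d$, $d\ge 3$, with two spins per site, translation-invariant couplings and free boundary condition. It is perturbed by i.i.d.~random fields and bonds whose strength, as in Chatterjee's work, is a negative power of the volume. At every subcritical temperature, the array of overlaps converges in law, up to a constant factor, to the Ruelle probability cascade of the Parisi measure of the SK model. Consequently, (a) the overlaps are ultrametric and satisfy the Ghirlanda--Guerra identities, (b) replica symmetry breaks exactly beyond the de Almeida--Thouless line, (c) beyond this line the overlap is non-self-averaging and there are infinitely many pure states with Poisson--Dirichlet weights, and (d) the symmetry breaking becomes continuous as the field is turned off. The overlap can be read off from a large fixed window. The case of disorder of fixed strength is not treated.
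\end{abstract}

\section{Introduction}
Parisi's solution of the Sherrington--Kirkpatrick (SK) model describes a kind of order that has no counterpart in ordinary magnets~\cite{mpv}. It is expressed through the overlaps between replicas, that is, between independent samples from one realization of the Gibbs measure. At low temperature the overlap of two replicas stays random as the system grows, which is called replica symmetry breaking (RSB). Its conditional law given the disorder also stays random, which is called non-self-averaging (NSA). The overlaps are ultrametric, and they satisfy the Ghirlanda--Guerra (GG) identities~\cite{gg}. The Gibbs measure splits into infinitely many states with Poisson--Dirichlet weights. Finally, the possible values of the overlap fill an interval, which is called full or continuous RSB.

For mean-field models this picture is now on a rigorous footing. Panchenko~\cite{panchenko13a, panchenko13} proved that the GG identities imply ultrametricity, and identified the limiting overlaps of generic models. Aronow and Lopatto~\cite{al} treated the SK model itself. Lopatto~\cite{lopatto} proved that its Parisi measure at zero field is supported on an interval throughout the low temperature phase.

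How much of the picture can survive when the interactions are local has been debated since the 1980s~\cite{mpv, ns}. The Parisi law has been established for local overlaps in two limits in which the number of neighbors of a spin tends to infinity. These are the Kac limit, studied by Franz and Toninelli~\cite{ft}, and the limit $d\to\infty$ of the Edwards--Anderson (EA) model, studied by Aronow, Lopatto, Marinari and Parisi~\cite{almp}. Franz, Parisi and Ricci-Tersenghi~\cite{fpr} proved RSB in one-dimensional models whose couplings decay like a power of the distance, without determining the law of the overlap.

For nearest-neighbor interactions in a fixed dimension, Chatterjee~\cite{chatterjee23} considered the low temperature Ising model on a box $\Lambda$ in an i.i.d.~random field of strength $|\Lambda|^{-1/2}$. He proved that it has RSB, NSA and ultrametricity. He also showed where the analogy stops. The only states are the plus and minus phases of the ferromagnet, the overlap takes only two values $\pm q$, and the GG identities fail. In particular, the absolute value of the overlap is asymptotically constant.

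In this article we show that a nearest-neighbor model with weak disorder, in any fixed dimension $d\ge 3$ and at a fixed temperature, can have all of the features listed above. In fact its overlaps have the same limit as those of the SK model, up to a constant factor. The model consists of two perpendicular stacks of copies of Chatterjee's model in dimension $d-1$. Wherever two copies cross, they are joined by random bonds that are as weak as the random field. We will call the copies \emph{sheets}. Each sheet is ordered, and so it behaves like a single spin. Each sheet also meets every sheet of the other stack. Thus local interactions produce an SK model on a complete bipartite graph.

The idea of representing a complete graph by ferromagnetic objects that cross each other comes from the minor embeddings used in quantum annealing~\cite{choi}; see \cite{lhz, dlcc} for related encodings. Those constructions encode a given finite instance, and are faithful for ground states or for sufficiently strong auxiliary couplings. Here the couplings and the temperature are fixed, and a positive fraction of the spins of every sheet point the wrong way. The random part of the energy that is carried by these thermal fluctuations is of the same order as the SK Hamiltonian itself, whereas the weights of the states are sensitive to energy differences of order one. Our main step is to show that the fluctuations can nevertheless be averaged out, one sheet at a time, with errors whose sum tends to zero. The resulting mean-field model is covered by a theorem from \cite{almp}, which we use as a black box.

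We stress that the strength of the disorder tends to zero with the volume, as it does in \cite{chatterjee23}. Our results do not decide whether the EA model with disorder of fixed strength has a spin glass phase.

\section{Results}\label{resultsec}
Fix $d\ge 3$. For $n\ge 1$, let
\[
I_n := \{-n,\ldots,n\}, \quad \Lambda_n := I_n^d, \quad L := 2n+1, \quad V := L^{d-1}.
\]
We write a site of $\Lambda_n$ as $i=(x,y,z)$, where $x,y\in I_n$ and $z\in I_n^{d-2}$. Each site carries two spins $\sigma_i,\tau_i\in\{-1,1\}$. Let $E_n$ be the set of nearest-neighbor edges of $\Lambda_n$ along which $x$ is constant, and $E_n'$ the set of those along which $y$ is constant. Let $(J_i,J_i',J_i'')_{i\in\Lambda_n}$ be i.i.d.~real random variables, three for each site, with mean zero, variance one and finite fourth moment. Given $h,\lambda>0$, define
\begin{align}\label{hamil}
H_n(\sigma,\tau) &:= -\sum_{\{i,j\}\in E_n}\sigma_i\sigma_j - \sum_{\{i,j\}\in E_n'}\tau_i\tau_j
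- \frac{1}{\sqrt V}\sum_{i\in\Lambda_n}\bigl(hJ_i\sigma_i + hJ_i'\tau_i + \lambda J_i''\sigma_i\tau_i\bigr).
\end{align}
The Gibbs measure at inverse temperature $\beta$ has mass proportional to $e^{-\beta H_n}$. We write $(\sigma^a,\tau^a)$, $a\ge 1$, for replicas, $\avg{\cdot}$ for the average over replicas, and $\E$ for the average over the disorder. The site overlap is
\[
R_{a,b} := \frac{1}{2|\Lambda_n|}\sum_{i\in\Lambda_n}(\sigma_i^a\sigma_i^b+\tau_i^a\tau_i^b).
\]

Let $\beta_0$ be the critical inverse temperature of the ordinary Ising model on $\Z^{d-1}$. Throughout the article we fix $\beta>\beta_0$. We let $q>0$ be the square of the spontaneous magnetization of that model, and we put
\begin{equation}\label{tgamma}
t := \beta^2\lambda^2q^2, \qquad \gamma := \beta^2h^2q.
\end{equation}

\subsection{Convergence to the Parisi solution}
We first recall the limiting object. For a probability measure $\zeta$ on $[0,1]$, let $\phi_\zeta(s,x)$ solve the Parisi equation
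\[
\partial_s\phi_\zeta + \frac t2\bigl(\partial_x^2\phi_\zeta + \zeta([0,s])(\partial_x\phi_\zeta)^2\bigr)=0, \qquad \phi_\zeta(1,x)=\log\cosh x.
\]
With $Z$ a standard Gaussian random variable, the Parisi functional is
\begin{equation}\label{parisi}
\mathcal P_{t,\gamma}(\zeta) := \log 2 + \E\phi_\zeta(0,\sqrt\gamma Z) - \frac t2\int_0^1 s\,\zeta([0,s])\,ds.
\end{equation}
Its minimum $P(t,\gamma)$ is the limiting free energy of the SK model on $N$ spins with Gaussian couplings of variance $t/N$ and centered Gaussian fields of variance $\gamma$. The minimizer $\mu_{t,\gamma}$ is unique~\cite{ac}, and is called the Parisi measure.

A symmetric random array $(S_{a,b})_{a,b\ge1}$ satisfies the GG identities if
\begin{equation}\label{ggid}
\E[f\psi(S_{1,k+1})] = \frac1k\E[f]\,\E[\psi(S_{1,2})] + \frac1k\sum_{a=2}^k\E[f\psi(S_{1,a})]
\end{equation}
for all $k$, all bounded measurable $\psi$, and all bounded measurable functions $f$ of $(S_{a,b})_{a,b\le k}$. For each probability measure $\zeta$ on $[0,1]$, there is exactly one law of a nonnegative definite array with unit diagonal that is invariant under permutations of the indices, satisfies \eqref{ggid}, and has $S_{1,2}\sim\zeta$~\cite[Chapter 2]{panchenko13}. It is the overlap law of the Ruelle probability cascade, and we denote it by $\rpc(\zeta)$. The following theorem is the main result of this article.

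\begin{thm}[Convergence to the Parisi solution]\label{mainthm}
Take any $d\ge3$, $\beta>\beta_0$ and $h,\lambda>0$. Let $S$ be an array with law $\rpc(\mu_{t,\gamma})$. Then, as $n\to\infty$, the law of $(R_{a,b})_{a<b}$ under $\E\avg{\cdot}$ converges to the law of $(qS_{a,b})_{a<b}$.
\end{thm}

No perturbation is added to \eqref{hamil}, no parameter is averaged over, and the convergence holds along the full sequence. The next four subsections spell out what the theorem means.

\subsection{Replica symmetry breaking and non-self-averaging}
Let $r$ be the unique solution in $(0,1)$ of $r=\E\tanh^2(\sqrt{\gamma+tr}\,Z)$. The de Almeida--Thouless condition is
\begin{equation}\label{at}
t\,\E\sech^4(\sqrt{\gamma+tr}\,Z)>1.
\end{equation}
For given $\beta$ and $h$ it holds for all large $\lambda$, because the left side is at least $t\,\E\sech^4(\sqrt{\gamma+t}\,Z)$, which grows like $\sqrt t$.

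\begin{thm}[Replica symmetry breaking and non-self-averaging]\label{rsbthm}
Let $v$ be the variance of $\mu_{t,\gamma}$. Then
\[
\lim_{n\to\infty}\E\avg{(R_{1,2}-\avg{R_{1,2}})^2} = \frac{2q^2v}{3}, \qquad \lim_{n\to\infty}\var(\avg{R_{1,2}}) = \frac{q^2v}{3}.
\]
Moreover, $v>0$ if and only if \eqref{at} holds.
\end{thm}

So the model has a de Almeida--Thouless transition in a field. Note that the limiting overlap is nonnegative. Unlike in \cite{chatterjee23}, its randomness is therefore not that of a global sign.

\subsection{Ultrametricity and the Ghirlanda--Guerra identities}
\begin{thm}[Ultrametricity and the GG identities]\label{ultrathm}
For every $\varepsilon>0$, the Gibbs probability of the event $R_{1,3}\ge\min\{R_{1,2},R_{2,3}\}-\varepsilon$ tends to $1$ in probability. The limiting law of the overlaps satisfies \eqref{ggid}.
\end{thm}

\subsection{Infinitely many pure states}
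The definition of the number of pure states in \cite{chatterjee23} counts the limiting values of the magnetization. It gives one state even for the SK model, where the magnetization tends to zero. We therefore use the description that is customary in mean-field theory, in which a state is a cluster of configurations with large mutual overlaps.

Suppose that \eqref{at} holds. Then $\mu_{t,\gamma}$ is not a point mass, so there is a number $s$ such that
\[
\theta := \mu_{t,\gamma}([0,s])\in(0,1), \qquad \mu_{t,\gamma}(\{s\})=0.
\]
Fix any such $s$. Write $a\sim b$ if $R_{a,b}>qs$. Let $W_a$ be the Gibbs measure of the set of configurations whose overlap with replica $a$ exceeds $qs$. This is the weight of the cluster around replica $a$.

\begin{thm}[Infinitely many pure states]\label{purethm}
As $n\to\infty$, the relation $\sim$ and the weights $(W_a)_{a\ge1}$ converge jointly in the sense of finite dimensional distributions. The limit of $\sim$ is an equivalence relation on the positive integers, and the limit of $W_a$ is the asymptotic frequency of the class of $a$. Almost surely there are infinitely many classes, all of positive frequency. Their ranked frequencies have the Poisson--Dirichlet law $\mathrm{PD}(\theta,0)$.
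\end{thm}

As $s$ increases, the clusters split into smaller ones. This is the tree of states predicted by Parisi.

\subsection{Continuous replica symmetry breaking}
We now turn the field off.

\begin{thm}[Continuous replica symmetry breaking]\label{fullthm}
Suppose that $\beta\lambda q>1$. If first $n\to\infty$ and then $h\to0$, the array $(R_{a,b})_{a<b}$ converges in law to $(qS_{a,b})_{a<b}$, where $S$ has law $\rpc(\mu_{t,0})$. The same limit is obtained with $h=h_n$ for a suitable sequence $h_n\to0$. The limiting law of $R_{1,2}$ is supported on a whole interval $[0,q_*]$ with $0<q_*<q$. It consists of a smooth density on $[0,q_*)$ and an atom at $q_*$.
\end{thm}

\subsection{Window overlaps and the bond overlap}
A nontrivial overlap distribution can arise for an uninteresting reason, such as a domain wall at a random location. In that case two replicas look the same, up to a sign, in any fixed window. The next result shows that this is not what happens here. Define the overlap in the window $\Lambda_\ell$, and the overlap of the random bonds, as
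\[
R^{(\ell)}_{1,2} := \frac{1}{2|\Lambda_\ell|}\sum_{i\in\Lambda_\ell}(\sigma_i^1\sigma_i^2+\tau_i^1\tau_i^2), \qquad
Q_{1,2} := \frac1{|\Lambda_n|}\sum_{i\in\Lambda_n}\sigma_i^1\tau_i^1\sigma_i^2\tau_i^2.
\]

\begin{thm}[Locality and overlap equivalence]\label{localthm}
There is a constant $C$ such that for every $\ell\ge1$,
\[
\limsup_{n\to\infty}\E\avg{(R_{1,2}^{(\ell)}-R_{1,2})^2}\le \frac C\ell.
\]
Moreover, $\E\avg{(Q_{1,2}-R_{1,2}^2)^2}\to0$ as $n\to\infty$.
\end{thm}

\subsection{Uniformity of correlations in a single sheet}
The only input that we need about the ordinary Ising model is the following quantitative form of the ``uniformity of correlations'' from \cite{chatterjee23}. Let $B_n:=I_n^{d-1}$, so that $|B_n|=V$. Let
\[
w := \lceil(\log n)^2\rceil, \qquad B_n^\circ := B_{n-2w}.
\]
From now on $n$ is assumed to be large. The letters $C$ and $c$ denote positive constants that do not depend on $n$ and may change from line to line.

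\begin{thm}[Uniformity of correlations]\label{isingthm}
There is a probability measure $\pi$ on $\{-1,1\}^{B_n}$ with the following properties. If $\eta\sim\pi$ and $\xi$ is an independent uniform sign, then $\xi\eta$ follows the Ising model on $B_n$ at inverse temperature $\beta$ with free boundary condition. Moreover, writing $m_u:=\pi(\eta_u)$, we have for all $u,u'\in B_n^\circ$ that
\[
|m_u-\sqrt q|\le Ce^{-cw}, \qquad |\pi(\eta_u\eta_{u'})-q|\le Ce^{-c\min\{w,\,|u-u'|_\infty\}}.
\]
\end{thm}

Theorem \ref{isingthm} is proved in Section \ref{isingsec}, and the other results in Section \ref{proofsec}.

\section{Proof of Theorem \ref{isingthm}}\label{isingsec}
We follow the random cluster argument of Duminil-Copin that is presented in \cite{chatterjee23}, adding a mixing estimate in order to get a rate.

\subsection{The FK-Ising model}
Consider the FK-Ising model on $\Z^{d-1}$ with parameter $p=1-e^{-2\beta}$, which is supercritical. We refer to \cite{grimmett} for its definition, the FKG inequality, the domain Markov property and the Edwards--Sokal coupling. Let $P_j^\kappa$ be the model on $B_j$ with boundary condition $\kappa$, where $\kappa=0$ is the free one. Let $P$ be the infinite volume measure, which is unique by \eqref{mixing} below. Then $P(0\leftrightarrow\infty)=\sqrt q$.

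Let $B_j(u):=u+B_j$. Call this box \emph{good} if the configuration restricted to it has a cluster that touches all faces and contains every open path in the box of $\ell^\infty$ diameter at least $j$. This cluster is unique, and we call it the crossing cluster. We use two known estimates. For all $j\ge1$ and all boundary conditions $\kappa$,
\begin{align}
&P_{2j}^\kappa(B_j\text{ is good})\ge 1-Ce^{-cj},\label{good}\\
&|P_{2j}^\kappa(A)-P(A)|\le Ce^{-cj} \ \text{ for every event $A$ determined by the edges of $B_j$.}\label{mixing}
\end{align}
When $d-1\ge3$, estimate \eqref{good} is due to Pisztora~\cite{pisztora} and Bodineau~\cite{bodineau} (see \cite[Equation (3.1)]{dgr}), and \eqref{mixing} is the exponential mixing theorem of Duminil-Copin, Goswami and Raoufi~\cite{dgr}. When $d-1=2$, both are standard consequences of planar duality and exponential decay in the high temperature phase~\cite{abf, alexander}.

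Let $A_j(u)$ be the event that $u$ is connected to the boundary of $B_j(u)$.

\begin{lmm}\label{armlmm}
For all $j\ge1$ and all $\kappa$, we have $|P_{2j}^\kappa(A_j(0))-\sqrt q|\le Ce^{-cj}$.
\end{lmm}
\begin{proof}
Suppose that $B_j,B_{2j},B_{4j},\ldots$ are all good. The crossing cluster of each of these boxes has diameter equal to the radius of the next box, and is therefore contained in the next crossing cluster. If $A_j(0)$ also holds, then $0$ belongs to the first crossing cluster, and hence $0\leftrightarrow\infty$. By \eqref{good} and the domain Markov property, it follows that
\[
0\le P(A_j(0))-\sqrt q\le \sum_{l\ge0}Ce^{-c2^lj}\le Ce^{-cj}.
\]
Now apply \eqref{mixing}.
\end{proof}

\subsection{Construction of the measure $\pi$}
Draw a configuration from $P_n^0$. If $B_w$ is good, let $\mathcal C$ be the cluster that contains the crossing cluster of $B_w$. Otherwise, let $\mathcal C$ be the cluster of the origin. Give the spin $+1$ to $\mathcal C$, and independent uniform spins to all other clusters. Let $\pi$ be the law of the resulting configuration $\eta$.

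In $\xi\eta$, all clusters have independent uniform spins. So $\xi\eta$ follows the Ising model, by the Edwards--Sokal coupling. Also,
\begin{equation}\label{fkid}
m_u=P_n^0(u\in\mathcal C), \qquad \pi(\eta_u\eta_{u'})=P_n^0(u\leftrightarrow u').
\end{equation}

Let $G$ be the event that $B_w(u)$ is good for every $u\in B_n^\circ$. By \eqref{good} and the choice of $w$, we have $P_n^0(G^c)\le CVe^{-cw}\le Ce^{-cw/2}$. Suppose that $G$ holds, and let $u,u'\in B_n^\circ$ be neighbors. The crossing cluster of $B_w(u)$ contains a path that crosses $B_w(u)\cap B_w(u')$ in the direction $u'-u$. This path has diameter at least $2w-1\ge w$, so it lies in the crossing cluster of $B_w(u')$. Hence $\mathcal C$ contains the crossing clusters of all the boxes $B_w(u)$, $u\in B_n^\circ$. It follows that, on $G$, a site $u\in B_n^\circ$ belongs to $\mathcal C$ if and only if $A_w(u)$ holds. Together with \eqref{fkid}, Lemma \ref{armlmm} and the domain Markov property, this proves the bound on $m_u$.

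Next, take $u,u'\in B_n^\circ$. By the same observation and the FKG inequality,
\[
P_n^0(u\leftrightarrow u')\ge P_n^0(A_w(u))P_n^0(A_w(u'))-P_n^0(G^c)\ge q-Ce^{-cw}.
\]
For the upper bound, let $j:=\min\{w,\lfloor|u-u'|_\infty/5\rfloor\}$. We may assume that $j\ge1$. The boxes $B_{2j}(u)$ and $B_{2j}(u')$ are disjoint subsets of $B_n$, and $u\leftrightarrow u'$ implies both $A_j(u)$ and $A_j(u')$. So the domain Markov property and Lemma \ref{armlmm} give
\[
P_n^0(u\leftrightarrow u')\le(\sqrt q+Ce^{-cj})^2.
\]
This completes the proof of Theorem \ref{isingthm}.

\subsection{Concentration of weighted overlaps}
We will use Theorem \ref{isingthm} through the following corollary. For a nonempty set $A\subseteq B_n$, let
\[
\delta(A):=\frac1{|A|}+\frac1{n^2}+\biggl(\frac{|A\setminus B_n^\circ|}{|A|}\biggr)^2.
\]
Since $d\ge3$, we have $V\ge n^2$, and therefore
\begin{equation}\label{deltabd}
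\delta(B_n)\le \frac{Cw^2}{n^2}.
\end{equation}

\begin{cor}\label{varcor}
Let $\eta^1,\eta^2$ be independent with law $\pi$. For any nonempty $A\subseteq B_n$ and any numbers $c_u\in[-1,1]$,
\[
\pi^{\otimes2}\biggl[\biggl(\frac1{|A|}\sum_{u\in A}c_u(\eta_u^1\eta_u^2-m_u^2)\biggr)^2\biggr]\le C\delta(A).
\]
\end{cor}
\begin{proof}
The sites outside $B_n^\circ$ contribute at most $2|A\setminus B_n^\circ|/|A|$ to the average. The summands have mean zero. For $u,u'\in B_n^\circ$, the covariance of $\eta_u^1\eta_u^2$ and $\eta_{u'}^1\eta_{u'}^2$ equals $\pi(\eta_u\eta_{u'})^2-m_u^2m_{u'}^2$. By Theorem \ref{isingthm}, its absolute value is at most $Ce^{-c|u-u'|_\infty}+Ce^{-cw}$. Sum over $u$ and $u'$, and use $e^{-cw}\le Cn^{-2}$.
\end{proof}

\section{Proofs of the main results}\label{proofsec}
For $x\in I_n$, the $\sigma$-sheet at $x$ is the collection of spins $(\sigma_{(x,y,z)})_{(y,z)\in B_n}$. For $y\in I_n$, the $\tau$-sheet at $y$ is the collection $(\tau_{(x,y,z)})_{(x,z)\in B_n}$. There are $2L$ sheets, and every spin belongs to exactly one of them. Without disorder, the sheets are independent Ising models on $B_n$ with free boundary condition.

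In this section, constants may depend on $d$, $\beta$, $h$, $\lambda$, the law of the disorder, and the number of replicas involved.

\subsection{Reduction to Gaussian disorder}
Call a function $F$ of $k$ replicas \emph{invariant} if it does not change when all spins of one sheet are flipped in all $k$ replicas at once. Every function of the overlaps defined in Section \ref{resultsec} is invariant. The next lemma uses Lindeberg's method, which is a familiar tool for spin glass free energies~\cite{ch}. In $d=3$ the usual third order bound is of order one, and we use symmetry to remove it.

\begin{lmm}\label{univlmm}
If $F$ is invariant and $|F|\le1$, then replacing the disorder by standard Gaussian disorder changes $\E\avg F$ by at most $CL/V$.
\end{lmm}
\begin{proof}
Let $\Phi$ denote $\avg F$ as a function of the disorder. Its partial derivatives of order $l\le6$ are bounded by $CV^{-l/2}$. By the invariance of $F$, the function $\Phi$ is unchanged if we reverse the signs of all the fields and random bonds that act on the spins of one sheet.

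Divide the $3LV$ disorder variables into groups. The group of a $\sigma$-sheet consists of its fields and its random bonds, and the group of a $\tau$-sheet consists of its fields. We replace the variables by Gaussians one at a time, group after group, treating all $\sigma$-sheets first.

Consider the replacement of one variable, with index $j$, in the group of a sheet $\alpha$. Let $\Psi$ be $\partial_j^3\Phi$ with the $j$th variable set to zero. By Taylor expansion and the matching of the first two moments, the replacement changes $\E\Phi$ by at most
\[
C|\E\Psi|+CV^{-2}.
\]
To bound $\E\Psi$, replace all remaining non-Gaussian variables of the group by Gaussians. There are at most $2V$ of them, and the third derivatives of $\Psi$ are bounded by $CV^{-3}$. So this changes $\E\Psi$ by at most $CV^{-2}$. Now every field and random bond acting on $\alpha$ is either Gaussian or zero. Reversing their signs preserves their law and changes $\Psi$ to $-\Psi$, so the new expectation is zero.

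Thus each replacement costs at most $CV^{-2}$, which proves the lemma.
\end{proof}

Since $L/V\to0$, we assume from now on that the disorder is standard Gaussian.

\subsection{Averaging out the fluctuations of one sheet}
The following lemma is the key step. It is a second order interpolation in the style of Talagrand's cavity method~\cite[Chapter 1]{talagrand}, with a whole sheet in the role of the cavity spin. Nothing is assumed about the rest of the system, so the lemma applies in the spin glass phase.

Let $\nu$ be a probability measure on a finite set $\mathcal X$. For each $u\in B_n$, let $\varphi_u:\mathcal X\to\R^2$ be a function such that the Euclidean norm $|\varphi_u(\rho)|$ does not depend on $\rho$ and is at most $M$. Let $g_u,g_u'$ be independent standard Gaussian vectors in $\R^2$. For $s\in[0,1]$, let $\avg{\cdot}_s$ denote averaging over replicas from the measure on $\mathcal X\times\{-1,1\}^{B_n}$ with mass proportional to
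\[
\nu(\rho)\pi(\eta)\exp\biggl(\frac1{\sqrt V}\sum_{u\in B_n}\bigl(\sqrt s\,\eta_ug_u+\sqrt{1-s}\,m_ug_u'\bigr)\cdot\varphi_u(\rho)\biggr).
\]

\begin{lmm}\label{sheetlmm}
Let $F$ be a function of $k$ replicas. The following hold with a constant $C$ that depends only on $k$, $M$, $\beta$ and $d$.
\begin{enumerate}
\item[\textup{(a)}] If $F\ge0$, then $\E\avg F_s\le C\,\E\avg F_0$ for all $s\in[0,1]$.
\item[\textup{(b)}] If $|F|\le1$ and $F$ depends only on $\rho^1,\ldots,\rho^k$, then $|\E\avg F_1-\E\avg F_0|\le C\delta(B_n)$.
\end{enumerate}
\end{lmm}
\begin{proof}
The derivative in $s$ of the covariance between the exponents of replicas $a$ and $b$ is
\[
\Delta_{a,b}:=\frac1V\sum_{u\in B_n}\varphi_u(\rho^a)\cdot\varphi_u(\rho^b)\,(\eta_u^a\eta_u^b-m_u^2).
\]
By the assumption on $|\varphi_u|$, the diagonal term $\Delta_{a,a}$ is a constant. It therefore cancels when we integrate by parts, and we get
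\begin{equation}\label{ibp}
\frac{d}{ds}\E\avg F_s=\E\avg{FD_k}_s,
\end{equation}
where
\[
D_k:=\sum_{1\le a<b\le k}\Delta_{a,b}-k\sum_{a=1}^k\Delta_{a,k+1}+\frac{k(k+1)}2\Delta_{k+1,k+2}.
\]
Since $|\Delta_{a,b}|\le2M^2$, we have $|D_k|\le4k^2M^2$. Part (a) now follows from \eqref{ibp} and Gronwall's inequality.

For part (b), let $f(s):=\E\avg F_s$. Under $\avg{\cdot}_0$, the $\eta^a$'s are i.i.d.~with law $\pi$ and are independent of the $\rho^a$'s. So for $a\ne b$, the conditional mean of $\Delta_{a,b}$ given the $\rho$'s is zero. Hence $f'(0)=0$.

Applying \eqref{ibp} to the function $FD_k$ of $k+2$ replicas gives $f''(s)=\E\avg{FD_kD_{k+2}}_s$. By the Cauchy--Schwarz inequality, the symmetry between replicas, and part (a),
\[
|f''(s)|\le C\,\E\avg{\Delta_{1,2}^2}_s\le C\,\E\avg{\Delta_{1,2}^2}_0.
\]
Conditioning on $\rho^1,\rho^2$ and using Corollary \ref{varcor}, we see that the right side is at most $C\delta(B_n)$. Taylor's theorem completes the proof.
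\end{proof}

\subsection{Reduction to a mean-field model}
By Theorem \ref{isingthm}, we may write the configuration of each sheet $\alpha$ as $\xi_\alpha\eta_\alpha$. More precisely, take the product measure under which the $\xi_\alpha$ are uniform signs and the $\eta_\alpha$ have law $\pi$. Weight it by the exponential of the random part of $-\beta H_n$, evaluated at the spins $\xi_\alpha\eta_{\alpha,u}$, and normalize. Under this measure the spins follow the Gibbs measure of \eqref{hamil}, so we continue to denote it by $\avg{\cdot}$. We write $\xi_x$ for the sign of the $\sigma$-sheet at $x$, and $\xi'_y$ for the sign of the $\tau$-sheet at $y$.

Define
\[
K_{x,y}:=\frac1{q^2V}\sum_{z\in I_n^{d-2}}m_{(y,z)}^2m_{(x,z)}^2, \qquad x,y\in I_n.
\]
Let $\avg{\cdot}_*$ denote averaging over replicas in the bipartite SK model with mass proportional to
\begin{equation}\label{bipartite}
\exp\biggl(\sum_{x,y}\sqrt{tK_{x,y}}\,Z_{x,y}\xi_x\xi_y'+\sqrt\gamma\sum_xZ_x\xi_x+\sqrt\gamma\sum_yZ_y'\xi_y'\biggr),
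\end{equation}
where the $Z$'s are independent standard Gaussian random variables.

\begin{lmm}\label{redlmm}
If $F$ is a function of the signs of the sheets in $k$ replicas and $|F|\le1$, then
\[
|\E\avg F-\E\avg F_*|\le \frac{Cw}{\sqrt n}.
\]
\end{lmm}
\begin{proof}
Say that a sheet $\alpha$ is \emph{frozen} if, in the random part of the Hamiltonian, each of its spins $\xi_\alpha\eta_{\alpha,u}$ has been replaced by $\xi_\alpha m_u$. We freeze the sheets one after another.

Suppose that some sheets are frozen, and that the next one, $\alpha$, is the $\sigma$-sheet at $x$. Condition on all the disorder that does not act on $\alpha$. Let $\rho$ consist of all variables other than $\eta_\alpha$, and let $\nu$ be the Gibbs law of $\rho$ when the fields and random bonds acting on $\alpha$ are removed. For $u=(y,z)$ and $i=(x,y,z)$, put
\[
g_u:=(J_i,J_i''), \qquad \varphi_u(\rho):=\beta\xi_x\,(h,\lambda\tau_i).
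\]
Here $\tau_i=\pm1$ if the $\tau$-sheet at $y$ is not frozen, and $\tau_i=\xi_y'm_{(x,z)}$ if it is. In both cases $|\varphi_u(\rho)|$ does not depend on $\rho$, and is at most $\beta(h+\lambda)$. The vectors $g_u$ are independent of $\nu$.

So we are in the setting of Lemma \ref{sheetlmm}. The model before freezing $\alpha$ corresponds to $s=1$, and the model after freezing $\alpha$ has the law of the one at $s=0$. The same holds for a $\tau$-sheet, with the roles of $\sigma$ and $\tau$ exchanged. By Lemma \ref{sheetlmm}(b) and \eqref{deltabd}, freezing all $2L$ sheets changes $\E\avg F$ by at most
\[
2L\cdot C\delta(B_n)\le \frac{Cw^2}{n}.
\]

When all sheets are frozen, the coefficient of $\xi_x\xi_y'$ in the exponent is
\[
\frac{\beta\lambda}{\sqrt V}\sum_zJ''_{(x,y,z)}m_{(y,z)}m_{(x,z)}.
\]
By \eqref{tgamma}, it is centered Gaussian with variance $tK_{x,y}$. The coefficient of each $\xi_x$ and each $\xi_y'$ is centered Gaussian with variance $\gamma_n:=\beta^2h^2V^{-1}\sum_um_u^2$. All these coefficients are independent. This is the model \eqref{bipartite} with $\gamma_n$ in place of $\gamma$.

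By Theorem \ref{isingthm}, $|\gamma_n-\gamma|\le Cw/n$. So the relative entropy between the two laws of the $2L$ fields is at most $CL(w/n)^2$. By Pinsker's inequality, their total variation distance is at most $Cw/\sqrt n$. This completes the proof.
\end{proof}

We also need to express the overlaps in terms of the signs. Let
\[
U_{a,b}:=\frac1L\sum_{x\in I_n}\xi_x^a\xi_x^b, \qquad U'_{a,b}:=\frac1L\sum_{y\in I_n}\xi_y'^{\,a}\xi_y'^{\,b}.
\]
Let $U^{(\ell)}_{a,b}$ and $U'^{(\ell)}_{a,b}$ be the corresponding averages over $I_\ell$.

\begin{lmm}\label{overlaplmm}
As $n\to\infty$,
\[
\E\avg{(R_{1,2}-\tfrac q2(U_{1,2}+U_{1,2}'))^2}\to0, \qquad \E\avg{(Q_{1,2}-q^2U_{1,2}U_{1,2}')^2}\to0.
\]
Moreover, for every $\ell\ge1$,
\[
\limsup_{n\to\infty}\E\avg{(R^{(\ell)}_{1,2}-\tfrac q2(U^{(\ell)}_{1,2}+U'^{(\ell)}_{1,2}))^2}\le\frac C\ell.
\]
\end{lmm}
\begin{proof}
Fix a sheet $\alpha$ and a nonempty set $A\subseteq B_n$. Let $c_u\in[-1,1]$ be functions of two replicas that do not depend on $\eta_\alpha^1$ or $\eta_\alpha^2$. Apply Lemma \ref{sheetlmm}(a) to $\alpha$ as in the previous proof, with no other sheet frozen, and then apply Corollary \ref{varcor}. This gives
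\begin{equation}\label{sheetvar}
\E\bigavg{\biggl(\frac1{|A|}\sum_{u\in A}c_u(\eta_{\alpha,u}^1\eta_{\alpha,u}^2-m_u^2)\biggr)^2}\le C\delta(A).
\end{equation}

Now $R_{1,2}$ is the average over all sheets $\alpha$ of $\xi_\alpha^1\xi_\alpha^2V^{-1}\sum_u\eta_{\alpha,u}^1\eta_{\alpha,u}^2$. By \eqref{sheetvar} with $A=B_n$ and Jensen's inequality, replacing each $\eta_{\alpha,u}^1\eta_{\alpha,u}^2$ by $m_u^2$ causes an error that tends to zero in mean square. By Theorem \ref{isingthm}, replacing $m_u^2$ by $q$ then causes an error $O(w/n)$. This proves the first claim.

The third claim is proved in the same way, using the sheets that meet $\Lambda_\ell$ and the set $A=B_\ell$. For large $n$ this set is contained in $B_n^\circ$, so that $\delta(A)\le\ell^{-1}+n^{-2}$.

For $Q_{1,2}$, first group the sites by $\sigma$-sheets, and use \eqref{sheetvar} with $c_u=\xi_x^1\xi_x^2\tau_i^1\tau_i^2$. As above, this allows us to replace $\sigma_i^1\sigma_i^2$ by $q\xi_x^1\xi_x^2$. Then group the sites by $\tau$-sheets, and replace $\tau_i^1\tau_i^2$ by $q\xi_y'^{\,1}\xi_y'^{\,2}$ in the same manner. The result is $q^2U_{1,2}U_{1,2}'$.
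\end{proof}

\subsection{Overlaps in the mean-field model}
We use the following result of Aronow, Lopatto, Marinari and Parisi.

\begin{thm}[{\cite[Theorem 3.1]{almp}}]\label{almpthm}
Fix $t,\gamma>0$. Along a sequence $N\to\infty$, let $K$ be a symmetric $N\times N$ matrix with nonnegative entries and zero diagonal. Suppose that the row sums $r_i=\sum_jK_{ij}$ are uniformly bounded, and that
\[
\frac1N\sum_i(r_i-1)^2\to0, \qquad \frac1N\sum_{i,j}K_{ij}^2\to0.
\]
Consider the spin glass on $N$ Ising spins $\xi_i$ with independent centered Gaussian couplings of variances $tK_{ij}$, $i<j$, and independent centered Gaussian fields of variance $\gamma$. Then its expected log partition function, divided by $N$, converges to $P(t,\gamma)$. Moreover, at all but $o(N)$ vertices $i$, the array of local overlaps $\sum_jK_{ij}\xi_j^a\xi_j^b$ converges in law to $\rpc(\mu_{t,\gamma})$.
\end{thm}

Call $x\in I_n$ \emph{deep} if $|x|\le n-2w$. We always have $0\le K_{x,y}\le1/(q^2L)$. If $x$ and $y$ are both deep, then Theorem \ref{isingthm} gives $K_{x,y}=(1+O(w/n))/L$. Therefore
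\begin{equation}\label{rowbd}
\sum_{y\in I_n}\Bigl|K_{x,y}-\frac1L\Bigr|\le\frac{Cw}n \quad\text{for every deep } x,
\end{equation}
and likewise with $x$ and $y$ exchanged.

\begin{lmm}\label{mflmm}
Under $\E\avg{\cdot}_*$, the array $U$ converges in law to $\rpc(\mu_{t,\gamma})$, and $U_{1,2}-U_{1,2}'\to0$ in mean square. Moreover,
\[
\limsup_{n\to\infty}\E\avg{(U^{(\ell)}_{1,2}-U_{1,2})^2}_*\le \frac C\ell,
\]
and the same bound holds for $U'$.
\end{lmm}
\begin{proof}
By \eqref{rowbd} and the bound $K_{x,y}\le 1/(q^2L)$, Theorem \ref{almpthm} applies to the model \eqref{bipartite}, with $N=2L$. The local overlap at a deep $\tau$-sheet differs from $U_{a,b}$ by at most $Cw/n$. Similarly, the local overlap at a deep $\sigma$-sheet is close to $U'_{a,b}$. There are $(\frac12-o(1))N$ deep sheets of each kind. Hence each of $U$ and $U'$ converges in law to $\rpc(\mu_{t,\gamma})$. In particular,
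\begin{equation}\label{second}
\lim_{n\to\infty}\E\avg{U_{1,2}^2}_*=\lim_{n\to\infty}\E\avg{U_{1,2}'^{\,2}}_*=M_2:=\int s^2\,\mu_{t,\gamma}(ds).
\end{equation}

Next, regard $t$ in \eqref{bipartite} as a free parameter, keeping $K$ and $\gamma$ fixed. Let $p_n(t)$ be the expected log partition function divided by $2L$. Gaussian integration by parts and \eqref{rowbd} give
\begin{align*}
p_n'(t)&=\frac1{4L}\sum_{x,y}K_{x,y}\bigl(1-\E\avg{\xi_x^1\xi_x^2\xi_y'^{\,1}\xi_y'^{\,2}}_*\bigr)
=\frac14\bigl(1-\E\avg{U_{1,2}U_{1,2}'}_*\bigr)+o(1).
\end{align*}
The function $p_n$ is convex in $\sqrt t$, and it converges to $P(\cdot,\gamma)$ by Theorem \ref{almpthm}. The limit is differentiable, with $\partial_tP(t,\gamma)=\frac14(1-M_2)$~\cite[Theorem 3.7]{panchenko13}. So the derivatives converge, which means that $\E\avg{U_{1,2}U_{1,2}'}_*\to M_2$. Combined with \eqref{second}, this gives $\E\avg{(U_{1,2}-U_{1,2}')^2}_*\to0$.

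For the last claim, let $\Gamma(x,x'):=\E\avg{\xi_x^1\xi_x^2\xi_{x'}^1\xi_{x'}^2}_*$. By Gaussian integration by parts, its partial derivative with respect to any entry of $K$ is bounded by $C$. Any pair of distinct deep points can be mapped to any other such pair by a permutation that moves at most four points, all deep. By \eqref{rowbd}, applying this permutation to the rows of $K$ changes $K$ by at most $Cw/n$ in $\ell^1$ norm. Hence there is a number $\Gamma_0\in[-1,1]$ such that $\Gamma(x,x')=\Gamma_0+O(w/n)$ for all distinct deep $x,x'$.

Let $(e_x)$ be the uniform probability vector on $I_\ell$ minus the uniform probability vector on the deep points. For large $n$ it is supported on deep points, with $\sum_xe_x=0$, $\sum_x|e_x|\le2$ and $\sum_xe_x^2\le1/\ell$. Thus
\[
\E\bigavg{\biggl(\sum_xe_x\xi_x^1\xi_x^2\biggr)^2}_*=(1-\Gamma_0)\sum_xe_x^2+O(w/n)\le\frac 2\ell+O(w/n).
\]
The sum inside the square differs from $U_{1,2}^{(\ell)}-U_{1,2}$ by $O(w/n)$. The argument for $U'$ is the same.
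\end{proof}

\subsection{Proofs of Theorems \ref{mainthm} and \ref{localthm}}
By Lemma \ref{univlmm}, it suffices to treat Gaussian disorder. By Lemma \ref{redlmm}, all conclusions of Lemma \ref{mflmm} also hold under $\E\avg{\cdot}$. Combining them with Lemma \ref{overlaplmm}, we get that for $a\ne b$,
\[
\E\avg{(R_{a,b}-qU_{a,b})^2}\to0.
\]
Since $U$ converges in law to $\rpc(\mu_{t,\gamma})$, this proves Theorem \ref{mainthm}.

The same lemmas show that $Q_{1,2}-q^2U_{1,2}^2\to0$ in mean square, and that
\[
\limsup_{n\to\infty}\E\avg{(R_{1,2}^{(\ell)}-qU_{1,2})^2}\le\frac C\ell.
\]
Together with the previous display, these two facts prove Theorem \ref{localthm}.

\subsection{Proofs of Theorems \ref{rsbthm} and \ref{ultrathm}}
Let $S$ be as in Theorem \ref{mainthm}, and let $M_1,M_2$ be the first two moments of $\mu_{t,\gamma}$. Take $\psi$ to be the identity on $[0,1]$ in \eqref{ggid}. With $k=2$ and $f=S_{1,2}$, we get $\E[S_{1,2}S_{1,3}]=\frac12(M_1^2+M_2)$. With $k=3$ and $f=S_{2,3}$, we then get
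\[
\E[S_{2,3}S_{1,4}]=\frac13M_1^2+\frac23\E[S_{1,2}S_{1,3}]=M_1^2+\frac v3.
\]
Now $\E[\avg{R_{1,2}}^2]=\E\avg{R_{2,3}R_{1,4}}$. So Theorem \ref{mainthm} gives
\[
\E\avg{R_{1,2}}\to qM_1, \qquad \E[\avg{R_{1,2}}^2]\to q^2\Bigl(M_1^2+\frac v3\Bigr), \qquad \E\avg{R_{1,2}^2}\to q^2(M_1^2+v).
\]
The two limits in Theorem \ref{rsbthm} follow. By a theorem of Chen~\cite{chen} (see also \cite[Corollary 1.6]{almp}), $\mu_{t,\gamma}$ is a point mass if and only if \eqref{at} fails. This proves Theorem \ref{rsbthm}.

The array $qS$ satisfies \eqref{ggid} because $S$ does. It is ultrametric by Panchenko's theorem~\cite{panchenko13a}. So Theorem \ref{mainthm} and the portmanteau theorem show that the expected Gibbs probability of the event $R_{1,3}\le\min\{R_{1,2},R_{2,3}\}-\varepsilon$ tends to zero. This proves Theorem \ref{ultrathm}.

\subsection{Proof of Theorem \ref{purethm}}
Write $a\approx b$ if $S_{a,b}>s$. By ultrametricity, this is an equivalence relation. Since $\mu_{t,\gamma}(\{s\})=0$, Theorem \ref{mainthm} shows that $\sim$ converges in law to $\approx$ on every finite set of replicas.

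Condition on the partition of $\{1,\ldots,k\}$ defined by $\approx$, and consider a class of size $j$. By symmetry, we may assume that it contains $1$. Apply \eqref{ggid} with $\psi=1_{(s,1]}$ and with $f$ equal to the indicator of the partition. This shows that $k+1$ joins the class with conditional probability
\[
\frac{1-\theta}k+\frac{j-1}k=\frac{j-\theta}k.
\]
Thus $\approx$ is the partition generated by the Chinese restaurant process with parameters $(\theta,0)$. This partition has infinitely many classes, all of positive frequency, and its ranked frequencies have law $\mathrm{PD}(\theta,0)$~\cite[Chapter 3]{pitman}.

It remains to identify the limit of the weights. Let $f_a$ be the frequency of the class of $a$. Let $A$ be an event determined by the relation on $\{1,\ldots,k\}$, and let $p_1,\ldots,p_k$ be nonnegative integers. Choose disjoint sets $T_1,\ldots,T_k$ of integers larger than $k$, with $|T_a|=p_a$. Then
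\[
\E\bigavg{1_A\prod_{a=1}^kW_a^{p_a}}=\E\bigavg{1_A\prod_{a=1}^k\prod_{b\in T_a}1_{\{a\sim b\}}}.
\]
The right side converges to the corresponding expectation for $\approx$. By exchangeability, that expectation equals $\E[1_A\prod_af_a^{p_a}]$. All variables lie in $[0,1]$, so the convergence of these mixed moments implies joint convergence in law.

\subsection{Proof of Theorem \ref{fullthm}}
By \eqref{tgamma}, the assumption means that $t>1$, and $h\to0$ means that $\gamma\to0$ with $t$ fixed. Since $|\partial_x\phi_\zeta|\le1$, formula \eqref{parisi} gives
\[
\sup_\zeta|\mathcal P_{t,\gamma}(\zeta)-\mathcal P_{t,0}(\zeta)|\le\sqrt\gamma.
\]
The functional $\mathcal P_{t,0}$ is weakly continuous and has a unique minimizer~\cite{ac}. Hence every weak limit point of $\mu_{t,\gamma}$ as $\gamma\to0$ equals $\mu_{t,0}$. The map $\zeta\mapsto\rpc(\zeta)$ is weakly continuous~\cite[Theorem 2.17]{panchenko13}, so $\rpc(\mu_{t,\gamma})\to\rpc(\mu_{t,0})$. With Theorem \ref{mainthm}, this proves the claim about the iterated limit.

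Next, fix a metric for the weak convergence of laws of arrays. Choose $n_1<n_2<\cdots$ such that, for $h=1/j$ and all $n\ge n_j$, the law of the overlaps is within distance $1/j$ of its limit. Then the sequence defined by $h_n:=1/j$ for $n_j\le n<n_{j+1}$ has the required property.

Finally, Lopatto~\cite[Theorem 1.1]{lopatto} proved that for every $t>1$, the support of $\mu_{t,0}$ is an interval $[0,s_*]$ with $0<s_*<1$, and that $\mu_{t,0}$ is the sum of a smooth density on $[0,s_*)$ and an atom at $s_*$. Taking $q_*:=qs_*$ completes the proof.

\end{document}
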